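\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A renewal equation for random heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(W_n)$ be the roof of the signed random heap on $m\ge4$ cyclically arranged columns after $n$ steps. Hough proved that $\lim_{n}\frac1m\E(\#T(W_n))\le0.32893$, refuting the value $\frac13$ conjectured by Vershik, Nechaev and Bikbov. We give a short, elementary proof. A renewal equation shows that the limit exists and equals $2p/(1+p)$, where $p$ is the probability that a roof piece is ever annihilated. Two conditioning steps then give $p<0.195$, so the limit is less than $0.3264$.
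\end{abstract}

\maketitle

\section{Introduction}

The locally free group with periodic boundary conditions has generators $g_k$, $k\in\Z_m$, and its relations say that $g_j$ and $g_k$ commute unless $j=k\pm1$. Following Vershik, Nechaev and Bikbov \cite{VNB} and Hough \cite{H}, we view simple random walk on this group as a growing heap of signed pieces. The heap is built in columns indexed by $\Z_m$, and each piece has a column, a height and a sign. Two columns \emph{touch} if they are equal or adjacent. A piece $y$ \emph{covers} a piece $x$ if their columns touch and $y$ is higher than $x$. The \emph{roof} $T(W)$ of a heap $W$ is the set of its uncovered pieces.

The heap $W_0$ is empty. To obtain $W_n$ from $W_{n-1}$ we make a \emph{drop}: we choose one of the $2m$ pairs $(k,s)\in\Z_m\times\{+,-\}$, uniformly and independently of the past. If column $k$ contains a roof piece of sign $-s$, that piece is \emph{annihilated}, that is, deleted, and nothing is added. Otherwise a piece of sign $s$ is added to column $k$, one unit above the highest piece in columns $k-1,k,k+1$, or at height $1$ if these are empty. The drop $(k,\pm)$ corresponds to multiplication by $g_k^{\pm1}$. Since each roof piece is annihilated by exactly one of the $2m$ drops, the size of the roof governs the speed of the walk.

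We shall see that a roof piece is eventually annihilated with a probability $p$ that depends only on $m$. Our result is the following.

\begin{theorem}\label{main}
For every $m\ge4$ the limit below exists, and
\[
\lim_{n\to\infty}\frac1m\,\E(\#T(W_n))=\frac{2p}{1+p}<0.3264 .
\]
\end{theorem}

This contains the main theorem of \cite{H}, in which the constant is $0.32893$. The point of either constant is that it is smaller than $\frac13$ and independent of $m$. For unsigned heaps, where nothing is annihilated, the roof has density $\frac13$ by \cite{VNB}, and it was conjectured there that signed heaps have the same density as $m\to\infty$.

Hough's argument follows one column through the alternating periods in which it does and does not meet the roof. He estimates their lengths by expanding over configurations of up to four pieces and by comparing with an auxiliary Markov chain. He then constructs a stationary measure on infinite heaps to show that the limit exists. We follow a piece instead of a column. Each annihilation destroys a piece that was added earlier, and this gives a renewal equation from which both the existence and the value of the limit can be read off.

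Several ingredients come from \cite{H}. That the fate of a piece depends only on what lies over it is proved there by coupling (Lemma 3.2). So is the idea of conditioning on the next nearby drop and charging a factor for each piece that must be removed taken from that paper, where it gives, among other estimates, $\frac16<p<\frac15$ (Lemmas 3.3 and 3.4). Our cones are a form of Viennot's pyramids \cite{V}. What we add is the exact relation between $p$ and the roof, which makes a single crude estimate sufficient. The proof of Theorem \ref{main} uses no result from these papers.

In Section 2 we check that $p$ is well defined. Section 3 derives a cubic inequality for $p$, and Section 4 contains the renewal equation and completes the proof. Section 5 collects some consequences and questions. Throughout, $m\ge4$.

\section{The Cone of a Piece}

Pieces never move, and a new piece is placed above everything in the columns touching its own. Hence, of two pieces in touching columns, the later arrival covers the earlier one. We may therefore forget heights and describe a set of pieces by listing their columns and signs in order of arrival.

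\begin{definition}
The \emph{cone} $C(x)$ of a piece $x$ in the current heap consists of $x$, the pieces covering $x$, the pieces covering those, and so on. A drop is \emph{relevant} to $x$ if its column touches the column of some piece of $C(x)$.
\end{definition}

Thus $x$ is in the roof exactly when $C(x)=\{x\}$.

\begin{lemma}\label{cone}
An irrelevant drop leaves $C(x)$ unchanged. A relevant drop acts on $C(x)$ as it would if the heap had no other pieces.
\end{lemma}

\begin{proof}
An uncovered piece can occur in a chain of coverings only as its top. So adding or deleting such a piece does not affect which other pieces belong to $C(x)$. An irrelevant drop can neither annihilate nor cover a piece of $C(x)$, which proves the first claim.

Now suppose that the column $k$ of the drop touches the column of $y\in C(x)$. A roof piece in column $k$ must equal $y$ or cover $y$, so it lies in $C(x)$. Moreover, a piece of $C(x)$ is in the roof if and only if no piece of $C(x)$ covers it. Hence whether the drop causes an annihilation, and of which piece, is decided within $C(x)$. If it causes none, the new piece covers $y$ and joins $C(x)$.
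\end{proof}

By the lemma, $C(x)$ evolves as a Markov chain until $x$ is annihilated, regardless of the rest of the heap. Its rules are invariant under rotations and reflections of $\Z_m$, and under reversing the signs in any one column. Starting the chain from $\{x\}$ gives the following.

\begin{corollary}\label{life}
There are numbers $a_1,a_2,\dots$, depending only on $m$, with this property. If $x$ is in the roof at time $t$, then, given the history up to time $t$, the probability that $x$ is annihilated at time $t+j$ is $a_j$. In particular, $x$ is eventually annihilated with conditional probability $p=\sum_{j\ge1}a_j$.
\end{corollary}

\section{Bounding the Annihilation Probability}

\begin{lemma}\label{order}
Let $x_1,\dots,x_k$ be distinct pieces of any heap. The probability that they are all annihilated, in this order, is at most $p^k$.
\end{lemma}

\begin{proof}
A piece must be in the roof before it can be annihilated. The case $k=1$ thus follows from Corollary \ref{life} and the strong Markov property at the first time $x_1$ is in the roof. For larger $k$, apply the strong Markov property when $x_1$ is annihilated, and use induction.
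\end{proof}

\begin{lemma}\label{cubic}
$11p\le 2+2p^2+9p^3$.
\end{lemma}

\begin{proof}
Let $x$ be a piece in column $0$. Write $q$ for the probability that $x$ is eventually annihilated when $C(x)=\{x,y\}$ with $y$ in column $1$ or $-1$. By Lemma \ref{cone} and symmetry, $q$ depends only on $m$. We condition twice on the next drop relevant to $x$, which is uniform among the relevant drops.

First let $C(x)=\{x\}$. There are six relevant drops. One annihilates $x$. One adds a piece to column $0$, and this piece must be annihilated before $x$ is. The other four add a piece to column $1$ or $-1$. By Lemma \ref{order},
\begin{equation}\label{first}
6p\le 1+p^2+4q .
\end{equation}

Next let $C(x)=\{x,y\}$ with $y$ in column $1$. The columns $-1,0,1,2$ are distinct because $m\ge4$, so there are eight relevant drops.
\begin{itemize}
\item[1.] One drop annihilates $y$. Then $x$ is in the roof, and is annihilated with probability $p$.
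\item[2.] Five drops add a piece $z$ covering $y$: two in column $0$, one in column $1$ and two in column $2$. For $x$ to be annihilated, the pieces must disappear in the order $z,y,x$. This has probability at most $p^3$.
\item[3.] Two drops add a piece $z$ to column $-1$, where it covers $x$. For $x$ to be annihilated, the order must be $z,y,x$ or $y,z,x$. This has probability at most $2p^3$.
\end{itemize}
Therefore $8q\le p+5p^3+4p^3$. Doubling \eqref{first} and substituting gives $12p\le2+2p^2+p+9p^3$.
\end{proof}

\section{Computing the Space Average}

\begin{lemma}\label{renewal}
We have $p\le\frac13$, and $\frac1m\E(\#T(W_n))\to\frac{2p}{1+p}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $d_n$ be the probability that the $n$th drop causes an annihilation. No two roof pieces lie in touching columns, so
\begin{equation}\label{roof}
d_n=\frac{\E(\#T(W_{n-1}))}{2m}\le\frac14 .
\end{equation}
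A piece annihilated at time $n$ was added at some time $n-j$ with $1\le j<n$. A piece is added at that time with probability $1-d_{n-j}$, and it starts in the roof. Corollary \ref{life} therefore gives the renewal equation
\[
d_n=\sum_{j=1}^{n-1}a_j\,(1-d_{n-j}).
\]
Put $U=\limsup d_n$ and $L=\liminf d_n$. Since $\sum_j a_j=p$ is finite and $0\le d_n\le1$, letting $n\to\infty$ yields
\[
U\le p(1-L),\qquad L\ge p(1-U).
\]
By \eqref{roof}, the second inequality implies $\frac14\ge\frac34p$, so $p\le\frac13$. Subtracting the second inequality from the first gives $U-L\le p(U-L)$. Hence $U=L=p/(1+p)$, and the claim follows from \eqref{roof}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $f(t)=2-11t+2t^2+9t^3$ is decreasing on $[0,\frac13]$, where $f'(t)\le-11+\frac43+3<0$. Also
\[
f(0.195)=2-2.145+0.07605+0.066733875<0 .
\]
Since $p\le\frac13$ by Lemma \ref{renewal} and $f(p)\ge0$ by Lemma \ref{cubic}, we get $p<0.195$. By Lemma \ref{renewal} the limit exists and equals
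\[
\frac{2p}{1+p}<\frac{0.39}{1.195}=\frac{78}{239}<0.3264 .\qedhere
\]
\end{proof}

\section{Concluding Remarks and Further Problems}

\begin{itemize}
\item[1.] The bound is within about $0.01$ of the truth. In \eqref{first} the term $p^2$ is exact, because $x$ returns to the roof as soon as the piece stacked on it is annihilated. So \eqref{first} is an equality. Case 1 in the proof of Lemma \ref{cubic} gives $q\ge p/8$, whence $11p\ge2+2p^2$ and $p\ge(11-\sqrt{105})/4>0.188$. The limit therefore exceeds $0.316$ for every $m\ge4$.

\item[2.] The number $\#W_n$ of pieces has expectation $\sum_{k=1}^n(1-2d_k)$. Hence the drift of the walk is
\[
\lim_{n\to\infty}\frac{\E(\#W_n)}{n}=\frac{1-p}{1+p}>0.6736 .
\]
The formula $(1-p)/(1+p)$ is familiar from simple random walk on a regular tree, where $p$ is the probability of ever visiting a given neighbor. The conjectured density $\frac13$ corresponds to $p=\frac15$, the value for the free group on three generators.

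\item[3.] Finding the exact density of the roof is equivalent to computing $p$, which we have not done. Hough \cite{H} also asks whether the density is monotone in the chance that a piece landing on a roof piece annihilates it. We leave this question open.
\end{itemize}

\end{document}
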